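# Preparation-Attack-Immune Quantum Secure Direct Communication with an Untrusted Source and a Fixed Public Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Min, Bang and Ham proposed a quantum secure direct communication (QSDC) protocol meant to stay secret when the eavesdropper sees the receiver's preparation settings. We show that an attack on the return path reads its message undetected. We then give a linear-optical protocol with a stronger immunity and a complete proof. The eavesdropper may supply the light, with any photon number, know all of the receiver's settings, build his analyzer, and use each returned pulse to prepare the next. The sender has no quantum memory and no encryption key, and uses one public code fixed in advance. Secrecy holds for every message, including in runs that abort, at the wiretap rate previously known for collective attacks. Over lossless channels, a photon split between two paths carries one secret bit, which is optimal for photon-number-conserving encoders. With $d$-mode photon pairs, the rate is $\eta_f\eta_b\log d$ at any pure loss, where $\eta_f$ and $\eta_b$ are the forward and return efficiencies.

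---

Most quantum communication protocols depend on the secrecy of the settings used to prepare the carriers. Min, Bang and Ham [1] asked whether a single-photon protocol can survive when an eavesdropper, Eve, reads those settings. Their proposal uses polarization and path, and delivers one bit per sixteen photons with balanced beam splitters. Its analysis covers particular intercept–resend strategies, and the authors note that it fails if Eve also attacks the analyzer.

The question is especially hard for QSDC [2–4], because a message that has leaked cannot be discarded as a key can. Later work has removed some of the trust:

- Passive sources have no settings to leak, but the source is trusted and the analysis covers collective and photon-number-splitting attacks [5].
- Receiver-device-independent QSDC trusts a single-photon source [6]. Device-independent QSDC needs a Bell test with private settings and was analyzed for collective attacks [7].
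- Private dense coding gives finite-length secrecy for identical copies of a stored state [8].
- Memory-free protocols encrypt with a pool of shared keys, and their recent analysis assumes collective attacks [9,10]. A recent squeezed-light scheme assumes a passive Eve [11].
- General attacks have been treated for two-way key distribution, where privacy amplification comes afterwards [12], and for QSDC with private preparation [13].

Su, Wang and Bloch [10] identify the obstacle for a sender without memory: she must encode before the channel has been estimated.

Here we overcome this obstacle without a key pool, and with the source in Eve's hands. To our knowledge, this is the first QSDC proof that covers an adversarial source, adaptive coherent attacks and a memory-free sender. Several ingredients come from earlier work. Keeping part of an entangled state at the receiver is the ping-pong idea [2,3], and single-photon versions appear in [14]. Monitoring untrusted light follows [15], and the rate has the form found in [8]. The proof draws on the polynomial and recording methods for quantum queries [16], quantum sampling [17], operator covering [18] and random codes for semantic security [19]; a related use of random codes appears in [20]. The new step shows that one fixed code defeats all adaptive attacks at once, even those designed for that code.

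## RESULTS

We first explain why the protocol of [1] needs replacing. There Bob sends a polarized photon, and Alice flips the polarization or leaves it unchanged. Suppose Eve knows the initial polarization. She ignores the forward path. On the return path she detects the photon in either arm, in the preparation basis, and resends the same polarization in the same arm.

A photon on a deterministic path is reproduced exactly. A returning photon on a superposed path is discarded by the rules of [1]. Alice's detectors act before Eve does. Hence no checked statistic changes, and Eve learns every delivered bit. The variant in [1] with a third wave-plate angle can reveal this attack, but only after message bits have leaked.

### A. Linear-optical setting.

Logarithms are to base 2, and $h$ is the binary entropy. In each round a source emits two pulses. The *home pulse* enters Bob's station and stays there. The *probe* goes to Alice, who modulates it and sends it to Bob.

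Let $\hat N_j$ count the photons in probe mode $j$, and let $\omega=e^{2\pi i/d}$. Alice encodes $x\in\mathbb Z_d$ with phase shifters:

$$U_x=\omega^{x\sum_j j\hat N_j}=\sum_{z\in\mathbb Z_d}\omega^{xz}P_z. \tag{1}$$

Here $P_z$ projects onto $\sum_j j\hat N_j\equiv z \pmod d$. We use two configurations.

**(I) One photon.** Here $d=2$, and each pulse has one mode, labelled $j=1$. The honest state is $\sqrt{1-p}\,|\text{home}\rangle+\sqrt p\,|\text{probe}\rangle$. Bob delays the home pulse in a fibre arm and interferes it with the returned probe.

**(II) A photon pair.** Each pulse has modes $j=0,\dots,d-1$; polarization and two paths give $d=4$. The honest state is $d^{-1/2}\sum_j|j\rangle|j\rangle$. After $U_x$, Alice applies a fresh uniformly random phase common to all modes. Bob measures each photon on arrival in the Fourier basis, so nothing is stored.

Each station has a *monitor*, which divides every mode evenly between two threshold detectors. Alice feeds hers with a switch. Bob feeds his with a fixed beam splitter that taps the home pulse at the entrance. A monitor registers each photon independently, with probability $\tau_A>0$ for Alice and $\tau_B>0$ for Bob. The value $\tau_B$ includes the tap fraction, which may be arbitrarily small.

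We assume only the following.

- **(A.1)** Alice's devices act as described on all admitted light. Her random choices and modulator settings are private.
- **(A.2)** Bob's monitor acts as described and has no memory. His analyzer sends nothing back to it, and nothing leaves his station except the announcements below. Each home pulse enters before Alice's switch acts in that round.
- **(A.3)** The public channel is authenticated.

Eve controls the source and both channels, and she may design the analyzer. She knows the code and every setting of Bob's station. She has unlimited quantum memory.

### B. Protocol.

The public parameters are the number of rounds $n$, a test probability $\gamma\in(0,1)$, a latency $L\ge1$ and a threshold $\Lambda\ge0$. A score function $\xi$ is specified in Sec. D. A public code lists words $x(m,r)\in\mathbb Z_d^n$, for messages $m\in\{1,\dots,M\}$ and dummy values $r\in\{1,\dots,K\}$.

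To send $m$, Alice picks $r$ uniformly and sets $x=x(m,r)$. She keeps a running score $\Xi_i$, with $\Xi_i=0$ for $i\le0$. Round $i$ proceeds as follows.

1. If $\Xi_{i-L}>\Lambda$, or the announcements needed to compute it are missing, Alice stops for good.
2. Otherwise, with probability $\gamma$, she *tests*. She sends the probe to her monitor and announces the outcome $a$. Bob then announces his monitor's outcome $b$. She sets $\Xi_i=\Xi_{i-1}+\xi(a,b)/\gamma$, and the symbol $x_i$ is skipped.
3. If she does not test, she *modulates*. She applies $U_{x_i}$, sends the probe on, and sets $\Xi_i=\Xi_{i-1}$.

Bob decodes privately, treating tested rounds as erasures. No seed, syndrome, mask or ciphertext is announced at any time.

### C. Photon traveling paths.

We describe each round by a label $s$ from a finite set $\mathcal S$, with projectors $Q_s$ that commute with the $P_z$. The label records whether the home pulse holds no photon, one photon (and in which mode), or several. In (II) it also records whether the probe holds zero, one or several photons.

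Two quantities describe an honest run. The first is $H(Z|S)$, the entropy of $z$ given $s$ if both were measured on arrival. The second is $I(X;Y)$, the mutual information between a uniform symbol and Bob's detection result in a modulated round. Let $\eta_f$ be the forward transmission.

In (I), let $\eta_b$ and $\eta_h$ be the efficiencies of the return path and the home arm, including detection. Choose $p$ so that $(1-p)\eta_h=p\eta_f\eta_b$. Bob then gets a click with probability $2p\eta_f\eta_b$, and its port gives $x$ up to an interference error rate $e$. The value $z$ is uncertain only when the home pulse is empty, so $H(Z|S)=p\,h(\eta_f)$. Thus

$$R_{\rm I}:=I(X;Y)-H(Z|S)=p\big[2\eta_f\eta_b(1-h(e))-h(\eta_f)\big]. \tag{2}$$

In (II), let $\eta_b$ be the probability that Bob's analyzer detects both photons, given that the probe reached Alice. The sum of his two outcomes is $x$ plus an error with distribution $e$. Suppose the forward channel shifts the mode label by an independent amount with distribution $q$. Then

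$$R_{\rm II}:=I(X;Y)-H(Z|S)=\eta_f\big[\eta_b(\log d-H(e))-H(q)\big]. \tag{3}$$

### D. Event scores.

Choose a strictly positive conditional distribution $\mu(z|s)$, and define the *cost* $c(z,s)=-\log\mu(z|s)$. The honest mean cost $H_\mu$ can be brought arbitrarily close to $H(Z|S)$. Let $F_a$ and $G_b$ be the measurement operators of the two monitors.

**Lemma 1.** There are a score $\xi$ and a constant $B$, with $|\xi|\le B$ and $c\le B$, such that

$$\sum_{a,b}\xi(a,b)\,F_a\otimes G_b\ \ge\ \sum_{z,s}c(z,s)\,P_zQ_s \tag{4}$$

on the whole Fock space. Equality holds on the subspace where each pulse has at most one photon.

The score is constructed in Appendix A.

### E. Impossibility of eavesdropping.

Let $\rho_m$ be Eve's final state, including the transcript, when the message is $m$. We do not condition on the run being completed. A code is *$\varepsilon$-secret* if

$$\tfrac12\|\rho_m-\rho_{m'}\|_1\le\varepsilon\quad\text{for every attack and all } m,m'.$$

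**Theorem 1.** Assume (4). Let $0<\varepsilon<1$ satisfy $\ln(72n/\varepsilon^2)\le2\gamma n$, and put

$$\Delta=B\sqrt{\frac{8n}{\gamma}\ln\frac{72n}{\varepsilon^2}},\qquad D=2^{\Lambda+\Delta+(L+1)B}.$$

Suppose that

$$K\ \ge\ \frac{12D}{\varepsilon^2}\,\ln\!\big[8DM(|\mathcal S|+1)^n\big]. \tag{5}$$

Then a code with independent uniform symbols is $\varepsilon$-secret with probability at least $3/4$.

The code is drawn once and published, and Eve chooses her attack afterwards. The usual leftover-hash argument does not apply in this situation, since it needs a seed independent of the attack.

Our proof (Appendix B) expands Eve's state as a sum over strings $z$, with phases $\omega^{x\cdot z}$. The stopping rule confines this sum to at most $D$ strings for each record of labels. On every such set, the codewords of each message act like uniformly random words. That property is an operator inequality in which the attack does not appear.

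**Theorem 2.** Suppose the honest source and channels are memoryless and deliver at most one photon per pulse. Let $L=o(n)$ and $0<R<I(X;Y)-H(Z|S)$. For all large $n$ there are protocol parameters and a fixed code with $M\ge2^{nR}$ that is $2^{-\Omega(n)}$-secret. In an honest run, the probability of a stop or a decoding error tends to zero uniformly over messages.

The proof is in Appendix C. In the lossless model of [1], $R_{\rm I}$ approaches **one bit per photon** as Bob's tap becomes weak. For $\eta_f=\eta_b=\eta$ and $e=0$, it stays positive for all $\eta\ge0.68$.

Under pure loss, $R_{\rm II}=\eta_f\eta_b\log d$ is **positive at every distance**. This is the capacity of Bob's erasure channel, so secrecy then costs no rate.

For $d=2$ and flip probability $q$, the secrecy penalty in (3) is $h(q)$ per arriving photon. The trusted-source, collective-attack analysis of [5] has $h(2q)$. This gain comes from testing in the modulator's eigenbasis.

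### F. Optimality of the rates.

Let the message be uniform on $\ell$ bits, with secrecy $\varepsilon$ and honest failure probability $\delta$.

**Theorem 3.**

(a) Suppose that photon $i$ is prepared in a pure state known to Eve, with weight $p_i$ in the probe, and that the forward channel is perfect. In each round, Alice either absorbs the probe or returns it after an operation that conserves photon number. This choice is independent of the message and of that round's light. Only these choices and test data from the absorbed rounds are announced. Then

$$(1-\delta-2\varepsilon)\,\ell\ \le\ \sum_i h(p_i)+3.$$

(b) In configuration (II), suppose the honest channels are lossless and the only noise is the forward shift $q$. As $\varepsilon,\delta\to0$, the supremum of achievable rates over all codes and protocol parameters is exactly $\log d-H(q)$.

The proof is in Appendix D. Part (a) shows that configuration (I) is optimal in its class. It also shows that the home pulse is necessary. If the whole photon travels, then $p_i=1$ and the rate is zero, however many degrees of freedom the photon has.

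### G. Using the protocol in practice.

*Integrity.* Alice can append a Wegman–Carter tag [21] to the message before encoding, using a short authentication key. Bob's classical computer checks it. A wrong message is then accepted with at most the forging probability, whatever the analyzer does.

*An uncharacterized monitor at Bob.* In (I), Bob can keep the home pulse in the delay arm until Alice announces a test, and only then switch it to an unknown memoryless detector. Take $Q_s$ to be a projective dilation of that detector, with $s=b$. Appendix A gives a score satisfying (4), so Theorem 1 still holds. Losses before this detector now contribute to $H(Z|S)$.

*Explicit codes.* The proof uses only property (7) below. Let $d$ be prime, and suppose each set $\mathcal Z_\sigma$ defined there lies in a Hamming ball of radius $w$. Then (7) holds exactly if the words of each message form a coset of a linear code with dual distance greater than $2w$ (compare [22]).

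For lossless (I), give the unexpected value of $z$ probability $\mu=1/n$. Take $\gamma=n^{-1/3}$ and $\Lambda=nH_\mu+\Delta$, with $\varepsilon$ and $L$ fixed. Then $w=O(n^{2/3}\sqrt{\log n})$, so a dual BCH code provides secrecy at a cost of $o(n)$ bits.

## DISCUSSION

We have shown that preparation-attack immunity can be obtained in a strong form. The source can belong to Eve, Bob needs no secret settings, and Alice needs neither a quantum memory nor a key pool. Adaptive attacks on a known code do not lower the rate below the collective-attack formula. The single-photon rate rises from $1/16$ in [1] to the optimal value $1$, now with a proof of secrecy.

The result has limits. Alice's devices and the isolation of Bob's station are trusted, so the protocol is not device independent. Bob's decoding verdict is assumed to stay private. For general noise the codes are random, with no efficient decoder known, and the finite-size constants are not optimized.

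With noise, (3) is positive only while $\eta_b(\log d-H(e))>H(q)$. Key distribution followed by a one-time pad therefore still reaches further on noisy links. The optimal direct rate under simultaneous loss and noise remains open.

## Appendix A: Event scores

**Proof of Lemma 1.** A monitor's outcome $o$ is $\varnothing$ if no detector clicks, $j$ if exactly one clicks and it belongs to mode $j$, and $*$ otherwise. For a monitor of efficiency $\tau$, define

$$f_j(o)=\frac{\mathbf 1[o=j]}{\tau},\qquad f_\varnothing(o)=1-\sum_j f_j(o).$$

Let $k$ range over the vacuum $\varnothing$ and the one-photon states $j$. On these states, the mean of $f_k$ is $1$ if the state is $k$ and $0$ otherwise. Also $\sum_k|f_k(o)|\le2/\tau$.

A pair $(k,k')$ of such probe and home states determines $(z,s)$, and hence a cost $c_{kk'}$. Put

$$J=\frac{4c_{\max}}{\tau_A\tau_B},\qquad c_*=\frac{2(J+c_{\max})}{\min(\tau_A,\tau_B)^2},\qquad B=J+c_*,$$

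$$\xi(a,b)=\sum_{k,k'}c_{kk'}f_k(a)f_{k'}(b)+c_*\,\mathbf 1[a=*\text{ or }b=*].$$

The sum has modulus at most $J$, so $|\xi|\le B$. Both sides of (4) are diagonal in the Fock basis, so it suffices to check Fock states.

If each pulse has at most one photon, $*$ never occurs and the mean score equals the cost. Otherwise, fix two photons in the same pulse. They are registered by different detectors with probability at least $\min(\tau_A,\tau_B)^2/2$. The mean score is then at least $-J+(J+c_{\max})=c_{\max}$. ∎

For the uncharacterized monitor of Sec. G, the same check applies on each subspace $Q_b$, with $\xi(a,b)=\sum_k c(z_k,b)f_k(a)+c_*\mathbf 1[a=*]$. Here $z_k$ is the value of $z$ in state $k$, and we set $\tau_B=1$ in the constants.

**Lemma 2.** Let $\Theta_1,\dots,\Theta_n$ be an adapted sequence with

$$\Theta_i\le B/\gamma,\qquad \mathbb E[\Theta_i\mid\text{past}]\le0,\qquad \mathbb E[\Theta_i^2\mid\text{past}]\le2B^2/\gamma.$$

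Then, for $0<\Delta\le4nB$,

$$\Pr\Big[\max_{k\le n}\sum_{i\le k}\Theta_i>\Delta\Big]\le\exp\Big(-\frac{\gamma\Delta^2}{8nB^2}\Big).$$

*Proof.* Take $\lambda=\gamma\Delta/(4nB^2)$, so that $\lambda\Theta_i\le1$. Since $e^y\le1+y+y^2$ for $y\le1$, we have $\mathbb E[e^{\lambda\Theta_i}\mid\text{past}]\le e^{\nu}$ with $\nu=2\lambda^2B^2/\gamma$. Thus $\exp(\lambda\sum_{i\le k}\Theta_i-k\nu)$ is a nonnegative supermartingale. Ville's maximal inequality bounds the probability by $e^{-\lambda\Delta+n\nu}$, which is the stated value. ∎

The $\Delta$ of Theorem 1 satisfies $\Delta\le4nB$, and for it the bound equals $\beta:=\varepsilon^2/(72n)$.

## Appendix B: Eve's information

We prove Theorem 1.

**Step 1: a stronger Eve.** Order the rounds by the action of Alice's switch. By (A.2), we may defer Bob's monitor measurement in round $i$ to that moment. We make three changes.

- All announcements are made immediately.
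- In a modulated round, $\{Q_s\}$ is measured first and $s$ is published.
- After each round, both pulses are handed to Eve. In (II), Alice omits the random phase.

Eve recovers her real view by discarding the extra data and, in (II), applying the random phase herself. Indeed, the home pulse never reaches her in reality, so measuring it does not affect her view. The random phase erases coherence between different total photon numbers of the probe, so measuring that number has no further effect. A stop forced by withholding announcements can be simulated by ignoring the later rounds.

It therefore suffices to treat this stronger Eve. By purification, her initial state is pure, and her operations between rounds are isometries that depend on the code and the public history.

**Step 2: expansion into paths.** A history $u$ records whether each round came after the stop, was tested with outcomes $(a,b)$, or was modulated with label $s$. The Kraus operators of the last two cases are

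$$\sqrt\gamma\,(F_a\otimes G_b)^{1/2},\qquad \sqrt{1-\gamma}\sum_z\omega^{x_iz}P_zQ_s.$$

Nothing else depends on $x$. Multiplying out, the unnormalized final vector for history $u$ is

$$\psi_{u,x}=\sum_z\omega^{x\cdot z}\varphi_{u,z}. \tag{6}$$

Here $z\in\mathbb Z_d^n$ vanishes outside the modulated rounds, and $\varphi_{u,z}$ does not depend on $x$. The vector $\Psi_x=\bigoplus_u\psi_{u,x}$ has norm one. Eve's state is obtained from it by dephasing $u$.

Define the *reference experiment* by letting Alice measure $\{P_z\}$ instead of modulating. In that experiment, $(u,z)$ has probability $\|\varphi_{u,z}\|^2$. The same statements hold for the vectors after any number of rounds.

**Step 3: costly paths are rare in the reference experiment.** Let $C_i$ be the total cost of the modulated rounds up to $i$, and put $\Gamma=\Lambda+\Delta+LB$. Define $\Theta_i=c(z_i,s_i)$ in a modulated round, $\Theta_i=-\xi(a_i,b_i)/\gamma$ in a tested round, and $\Theta_i=0$ after the stop.

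The test choice is independent of the incoming state. Hence (4) gives $\mathbb E[\Theta_i\mid\text{past}]\le0$. Also $\Theta_i\le B/\gamma$, and the conditional second moment is at most $B^2+B^2/\gamma$. Lemma 2 therefore applies to $\sum_{i\le k}\Theta_i=C_k-\Xi_k$.

Suppose the cost first exceeds $\Gamma$ in round $i$. That round was run, so $\Xi_{i-L}\le\Lambda$. Moreover $C_{i-L}\ge C_i-LB>\Lambda+\Delta$, so $C_{i-L}-\Xi_{i-L}>\Delta$. Writing $\beta_i$ for the probability that the first excess occurs in round $i$, we obtain $\sum_i\beta_i\le\beta$.

**Step 4: a property of the code.** A *pattern* is a string $\sigma\in(\mathcal S\cup\{\bot\})^n$, where $\bot$ marks a round that is not modulated. Let $\mathcal Z_\sigma$ be the set of strings $z$ that vanish where $\sigma_i=\bot$ and satisfy

$$\sum_{i:\,\sigma_i\ne\bot}c(z_i,\sigma_i)\le\Gamma+B.$$

Each such string has probability at least $1/D$ under $\prod_{i:\sigma_i\ne\bot}\mu(z_i|\sigma_i)$. Hence $|\mathcal Z_\sigma|\le D$.

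Define the vector $v_\sigma(x)=(\omega^{x\cdot z})_{z\in\mathcal Z_\sigma}$. We require, for all $m$ and $\sigma$,

$$\Big(1-\frac\varepsilon2\Big)\mathbb 1\ \le\ \frac1K\sum_{r}v_\sigma(x(m,r))\,v_\sigma(x(m,r))^\dagger\ \le\ \Big(1+\frac\varepsilon2\Big)\mathbb 1. \tag{7}$$

We use the matrix Chernoff bound [18,23]. Take $K$ independent positive matrices of dimension at most $D$, each with norm at most $D$ and mean $\mathbb 1$. For $0<t\le1$, their average lies between $(1-t)\mathbb 1$ and $(1+t)\mathbb 1$ except with probability at most $2De^{-Kt^2/(3D)}$.

For uniform $x$, the matrix $v_\sigma v_\sigma^\dagger$ has mean $\mathbb 1$ and norm $|\mathcal Z_\sigma|$. Set $t=\varepsilon/2$ and take a union bound over the $M(|\mathcal S|+1)^n$ pairs $(m,\sigma)$. By (5), property (7) fails with probability at most $1/4$.

Now fix any code satisfying (7), any attack and any message $m$. Write $\mathbb E_r$ for the average over $x=x(m,r)$.

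**Step 5: cheap paths hide the message.** Let $\psi^{\rm g}_{u,x}$ be the part of (6) with $C_n\le\Gamma$, and let $\sigma$ be the pattern of $u$. Then $\psi^{\rm g}_{u,x}=\Phi_uv_\sigma(x)$. Here the linear map $\Phi_u$ sends the basis vector $z$ to $\varphi_{u,z}$ if $C_n\le\Gamma$, and to zero otherwise.

Put $\rho_*=\bigoplus_u\Phi_u\Phi_u^\dagger$. This operator does not depend on $m$. Its trace is a probability in the reference experiment, so it is at most one.

By (7), the operator $\rho^{\rm g}_m=\bigoplus_u\mathbb E_r|\psi^{\rm g}_{u,x}\rangle\langle\psi^{\rm g}_{u,x}|$ lies between $(1-\varepsilon/2)\rho_*$ and $(1+\varepsilon/2)\rho_*$. Hence

$$\|\rho^{\rm g}_m-\rho_*\|_1\le\varepsilon/2. \tag{8}$$

**Step 6: costly paths are also rare for the actual codewords.** Let $\Psi^{\rm g}_x=\bigoplus_u\psi^{\rm g}_{u,x}$. Group the remaining paths by the round $i$ in which their cost first exceeds $\Gamma$. Let $\chi_{i,x}$ be the vector after round $i$, restricted to these paths.

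Summing over the later values of $z$ restores the operators $U_{x_j}$ for $j>i$. The later rounds therefore act as an isometry $V_{i,x}$, and

$$\Psi_x-\Psi^{\rm g}_x=\sum_{i=1}^nV_{i,x}\,\chi_{i,x}.$$

Every path in $\chi_{i,x}$ has cost at most $\Gamma+B$. So each history component of $\chi_{i,x}$ has the form $\Phi\,v_\sigma(x)$, with $\Phi$ independent of $x$ and $\sigma_j=\bot$ for $j>i$. The traces $\operatorname{Tr}\Phi\Phi^\dagger$ sum to $\beta_i$ over these histories. The upper bound in (7) then gives $\mathbb E_r\|\chi_{i,x}\|^2\le2\beta_i$.

Put $\theta_x=\|\Psi_x-\Psi^{\rm g}_x\|$. By the triangle and Cauchy–Schwarz inequalities,

$$\mathbb E_r\theta_x^2\le n\sum_i2\beta_i\le2n\beta=(\varepsilon/6)^2.$$

We also have

$$\big\||\Psi_x\rangle\langle\Psi_x|-|\Psi^{\rm g}_x\rangle\langle\Psi^{\rm g}_x|\big\|_1\le\theta_x(2+\theta_x).$$

Averaging over $r$ and dephasing $u$ gives $\|\rho_m-\rho_m^{\rm g}\|_1\le\varepsilon/3+\varepsilon^2/36\le\varepsilon/2$.

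Together with (8), this yields $\|\rho_m-\rho_*\|_1\le\varepsilon$ for every $m$. The triangle inequality completes the proof. ∎

## Appendix C: Achievable rates

We prove Theorem 2. Choose $\mu$ and a constant $\gamma$ such that $R<(1-\gamma)I(X;Y)-H_\mu$. This fixes $B$. Set $\varepsilon=e^{-\alpha n}$ with $0<\alpha<\gamma$. For large $n$, the condition on $\varepsilon$ in Theorem 1 holds and $\Delta=O(n\sqrt\alpha)$. Set $\Lambda=nH_\mu+\Delta$.

In an honest run without stopping, the increments of $\Xi_i$ are independent, with mean $H_\mu$ by Lemma 1. Apply Lemma 2 to these increments minus $H_\mu$. It shows that Alice stops with probability at most $\beta$.

Let $M=\lceil2^{nR}\rceil$. Draw a code with $2M$ messages, taking the least $K$ allowed by (5) for that many messages. Then

$$\log K=n\big(H_\mu+O(\sqrt\alpha)\big)+o(n).$$

For small $\alpha$, the total rate $n^{-1}\log(2MK)$ stays below $(1-\gamma)I(X;Y)$. This is the mutual information of Bob's channel when tests are counted as erasures. By Shannon's random coding theorem, the expected average decoding error $\delta_n$ tends to zero.

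With probability at least $1/2$, the code has average error at most $2\delta_n$. With probability at least $3/4$, it is $\varepsilon$-secret. Some code therefore has both properties. Keep its $M$ most reliable messages. Each has error at most $4\delta_n$, and secrecy is preserved. ∎

## Appendix D: Upper bounds on the rates

We prove Theorem 3. Let $\mathsf M$ be the message. The Alicki–Fannes–Winter inequality [24] states that two states at trace distance at most $\varepsilon$ have values of $H(\mathsf M|\mathsf E)$ differing by at most $2\varepsilon\ell+2$. Hence $\varepsilon$-secrecy implies $I(\mathsf M;\mathsf E)\le2\varepsilon\ell+2$.

**(a)** Eve leaves the forward channel alone and keeps the returned light $\mathsf A$. Let $\mathsf T$ be the transcript, and let $\mathsf B$ be the home pulses of the returned rounds. Each of these home pulses is a qubit, spanned by the vacuum and one known single-photon state.

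Given $\mathsf T$, the absorbed rounds carry no further information about the message. An honest Bob thus decodes from $\mathsf{ABT}$. Fano's inequality and secrecy give

$$(1-\delta-2\varepsilon)\ell-3\le I(\mathsf M;\mathsf B|\mathsf{AT})=H(\mathsf B|\mathsf{AT})-H(\mathsf B|\mathsf{ATM}).$$

Dephasing $\mathsf B$ in photon number cannot decrease $H(\mathsf B|\mathsf{AT})$. After dephasing, $\mathsf B$ is determined by the photon numbers in $\mathsf A$, because each round contains exactly one photon. So $H(\mathsf B|\mathsf{AT})\le0$.

By the Araki–Lieb inequality, $-H(\mathsf B|\mathsf{ATM})\le H(\mathsf B|\mathsf{TM})\le\sum_ih(p_i)$. This proves (a).

**(b)** Mode shifts do not change Fourier-basis outcomes. Thus Theorem 2 and (3) give achievability as Bob's tap becomes weak.

For the converse, Eve applies the shift $k$ coherently, controlled by an ancilla $\sum_k\sqrt{q(k)}\,|k\rangle$, and keeps the returned probe. The monitors see the honest statistics. In each modulated round, Eve can extract the state

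$$\sum_k\sqrt{q(k)}\,\omega^{xk}|k\rangle,$$

whose Holevo information for uniform $x$ is $H(q)$.

Consider the run with stopping disabled. It differs from the real run with probability at most $\delta$, so these states are $(\varepsilon+2\delta)$-secret. Let $\mathsf X_i$ be the transmitted symbol, replaced by an erasure in tested rounds. Let $\mathsf E_i$ be Eve's extracted state together with the test flag.

The entropy $H(\mathsf X_i|\mathsf E_i)$ is concave in the symbol distribution and invariant under its cyclic shifts. It is therefore largest for a uniform symbol, where it equals $(1-\gamma)(\log d-H(q))$. An honest Bob's data depend on the message only through $\mathsf X^n$. Fano's inequality and strong subadditivity then give

$$\ell-2(\varepsilon+2\delta)\ell-2\ \le\ H(\mathsf M|\mathsf E^n)\ \le\ H(\mathsf M|\mathsf X^n)+\sum_iH(\mathsf X_i|\mathsf E_i)\ \le\ \delta\ell+1+n\big(\log d-H(q)\big).$$

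Dividing by $n$ and letting $n\to\infty$ and $\varepsilon,\delta\to0$ proves (b). ∎
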